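\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\vol}{Vol}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}

\title{A short proof that the bad and rough rotation is Poissonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)_{n\in\N}$ enumerate the integers $m$ with no prime factor up to $f(m)$. Hauke-Treuer proved that for $f$ in a suitable range and every badly approximable $\alpha$, the sequence $(a_n\alpha)_{n\in\N} \bmod 1$ has Poissonian correlations of all orders and Poissonian gaps. We give a short proof of this theorem. Ostrowski expansions and Markov chains are replaced by a count of lattice points in a square, and the singular series is averaged one variable at a time by means of a telescoping sum. The argument also widens the range of $f$: it suffices that $\log f(x)/(\log\log x)^2\to\infty$, whereas previously $\log f(x)$ had to exceed every power of $\log\log x$.
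\end{abstract}

\section{Introduction and statement of results}

Among $N$ points on the circle $\R/\Z$, neighbours are on average $1/N$ apart. Correlation functions test whether the points resemble independent uniform random variables at this scale. For a sequence $(x_n)_{n\in\N}$ in $\R/\Z$, an integer $k\geq 2$ and a product $\bm R=U_2\times\dots\times U_k$ of bounded real intervals, put\footnote{Differences are taken modulo $1$. Subtracting representatives in $[0,1)$ instead only affects tuples whose points all lie within $O(1/N)$ of $0$. For the sequences considered here, \eqref{crude} below shows that there are $O((\log N)^k)$ such tuples, so the choice is immaterial.}
\[
R_k(\bm R,N):=\frac1N\#\Big\{n_1,\dots,n_k\leq N \text{ distinct}:\ x_{n_1}-x_{n_j}\in \frac{U_j}{N}\ \text{ for } 2\leq j\leq k\Big\}.
\]
The sequence has \textit{Poissonian correlations of order $k$} if $R_k(\bm R,N)\to\vol(\bm R)$ for every such $\bm R$. It has \textit{Poissonian gaps} if, for every $s>0$, the proportion of the gaps between neighbouring points of $\{x_1,\dots,x_N\}$ that exceed $s/N$ tends to $e^{-s}$. The same definitions apply to triangular arrays, with $N$ the length of a row.

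For sequences $x_n=a_n\alpha$ with integers $a_n$, much of the theory concerns typical $\alpha$. Rudnick and Sarnak \cite{RS} obtained Poissonian pair correlations for $a_n=n^d$, $d\geq2$, and almost every $\alpha$, and Rudnick and Zaharescu \cite{RZ} obtained all orders for lacunary $(a_n)$ and almost every $\alpha$. In contrast, Walker \cite{Wa} showed that for the primes the pair correlations fail to be Poissonian for almost every $\alpha$. Recent contributions include the work of Lutsko, Rome and Technau \cite{LRT} on monomials of large degree and that of Borda \cite{Bo} on random $(a_n)$. The first explicit examples were found by Hauke-Treuer \cite{H}. In them $\alpha$ is \textit{badly approximable}, meaning that $\inf_{n\geq1}n\|n\alpha\|>0$ with $\|\cdot\|$ the distance to the nearest integer, and the $a_n$ are rough numbers.

\begin{defi}
Let $P^-(n)$ be the least prime factor of $n$, with $P^-(1)=\infty$. For $f:\N\to[0,\infty)$, the sequence $(a_n^{(f)})_{n\in\N}$ is the increasing enumeration of
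\[\mathcal R_f:=\{m\in\N: P^-(m)>f(m)\}.\]
The triangular array $(a^{(f)}_{n,x})$ has as its $x$-th row the increasing enumeration of $\{m\leq x: P^-(m)>f(x)\}$.
\end{defi}

The purpose of this article is to give a short proof of the following statement.

\begin{thm}\label{main}
Let $\alpha$ be badly approximable. Suppose that $f(x)=x^{r(x)}$ with $r$ non-increasing and tending to $0$, and that
\begin{equation}\label{hyp}
\frac{\log f(x)}{(\log\log x)^2}\to\infty,\qquad x\to\infty.
\end{equation}
Then both the sequence $(a_n^{(f)}\alpha)_{n\in\N}\bmod 1$ and the triangular array $(a^{(f)}_{n,x}\alpha)\bmod 1$ have Poissonian correlations of all orders and Poissonian gaps.
\end{thm}

This contains \cite[Theorem 1]{H}, which reaches the same conclusion when $\log f(x)\gg_A(\log\log x)^A$ for every $A>0$. That lower bound was expected in \cite{H} to be sharp. Theorem \ref{main} shows that it is not, since one may take $f(x)=\exp((\log\log x)^3)$ for large $x$. We make no claim that the exponent $2$ in \eqref{hyp} is optimal.

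\subsubsection*{Remarks on the proof and related works}

The only earlier proof known to us is the one in \cite{H}, and we keep its outline. The Fundamental Lemma of Sieve Theory turns the correlations into an average of a singular series over Bohr sets, small and large moduli are treated separately, and one passes to sequences by discarding a short initial segment. The simplification lies in the count of Bohr sets and in the averaging, which make up most of the proof in \cite{H}.

Over intervals, the singular series was averaged by Gallagher \cite{Ga}, and short proofs of his result are due to Ford \cite{Fo} and Pintz \cite{Pi}. From Pintz we borrow the idea of adding one element to a fixed tuple, together with the observation that the resulting local factors have mean $1$. Both short proofs use exact periodicity for all primes up to about $\log x$, where $x$ is the length of the interval. This is not available to us, because our Bohr sets spread over $[1,x]$ but have only about $\log f(x)$ elements. The telescoping estimate \eqref{tele} takes its place.

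Apart from the Fundamental Lemma, we use only the estimates of Chebyshev and Mertens and Minkowski's theorem in the plane. No result of \cite{H} is assumed.

\subsection{Equidistribution mod $d$}

The hypothesis on $\alpha$ enters only through the next estimate. Here and below, an \textit{integer interval} is a finite set $I$ of consecutive integers, $|I|$ is its cardinality, and $|J|$ is the length of an arc $J\subseteq\R/\Z$.

\begin{thm}[Bohr sets in progressions]\label{bohr}
Let $\alpha$ be badly approximable. For every integer interval $I$, every arc $J$, and all $d\in\N$, $a\in\Z$,
\[
\#\{n\in I:\ n\alpha\in J,\ n\equiv a \ (\mathrm{mod}\ d)\}=\frac{|I||J|}{d}+O_\alpha\big(1+\sqrt{|I||J|}\big).
\]
\end{thm}

For $d=1$ this follows from work of Widmer \cite{Wi}, and Technau and Widmer \cite{TW}, building on work of Skriganov, obtained a logarithmic error term. In \cite{H}, the asymptotic for fixed $d$ and arcs ending at $0$ is proved with Markov chains, and an upper bound for general $d$ is derived separately. It is also reported in \cite[Section 2]{H} that Technau suggested lattice point counting as a possible alternative. We confirm this suggestion: the most elementary count suffices, and it yields both statements at once.

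\section{Proof strategy and notation}\label{sec_strategy}

We first describe the argument informally for the triangular array, writing $L=\log f(x)$. The sieve (Section \ref{sec_sieve}) lets us replace the condition that $n_1,\dots,n_k$ are all rough by a product $\delta(\{n_1,\dots,n_k\})$ of local densities. We fix all variables but the last, which then runs over a Bohr set with about $L$ elements. Adding this variable multiplies $\delta$ by the density of the rough numbers and by an Euler product whose factors have mean $1$. We must show that this product has mean $1+o(1)$ on the Bohr set.

The factors with $p\leq w$, for fixed $w$, form a periodic function, to which Theorem \ref{bohr} (Section \ref{sec_bohr}) applies. A larger prime $p$ changes the product by $O((\log p)/p)$ on a bounded number of residue classes, and negligibly elsewhere. By Theorem \ref{bohr} again, these classes contain a proportion $O(1/p+L^{-1/2})$ of the Bohr set. Primes beyond $w\log x$ are harmless, so the mean error is
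\[
\ll \frac1w+\sum_{w<p\leq w\log x}\frac{\log p}{p}\Big(\frac1p+\frac1{\sqrt L}\Big)\ll\frac1w+\frac{\log\log x}{\sqrt L}.
\]
This explains \eqref{hyp}, and also why the condition does not depend on $k$. Since we sum over the $n_j$ rather than over their differences, no boundary weights have to be removed afterwards.

\subsubsection*{Notation}

We fix $\alpha$, $k\geq2$ and $\bm R=U_2\times\dots\times U_k$, and implied constants may depend on them. The letter $p$ denotes a prime, $x$ is large, and $o(\cdot)$ and $\sim$ refer to $x\to\infty$. For a finite set $E\subset\N$ let
\[
T(E,N):=\Big\{(n_1,\dots,n_k)\in E^k \text{ with distinct entries}:\ (n_1-n_j)\alpha\in \frac{U_j}{N} \ (\mathrm{mod}\ 1)\text{ for }2\leq j\leq k\Big\}.
\]

Theorem \ref{main} does not require $f$ to be monotone, so we let the sieving threshold vary with $n$. (For the array, and for non-decreasing $f$, constant thresholds would suffice.) Suppose that for each $x$ we are given an integer interval $I\subseteq[1,x]$ with $|I|\geq x/2$ and a \textit{non-increasing} function $z:I\to[2,\infty)$ such that
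\begin{equation}\label{setup}
Z:=\max_{n\in I}z(n)=x^{o(1)},\qquad \min_{n\in I}\frac{\log z(n)}{(\log\log x)^2}\to\infty.
\end{equation}
We put
\[
\cA:=\{n\in I:P^-(n)>z(n)\},\quad v(n):=\prod_{p\leq z(n)}\Big(1-\frac1p\Big),\quad S:=\sum_{n\in I}v(n),\quad \eta:=\max_{n\in I}v(n).
\]
Mertens' theorem gives $v(n)\sim e^{-\gamma}/\log z(n)$ uniformly on $I$, and hence
\begin{equation}\label{sizes}
S\gg\frac{x}{\log x},\qquad \sqrt\eta\,\log\log x\to0.
\end{equation}
Finally, for $H\subseteq I$ we define
\[
H_p:=\{h \bmod p:\ h\in H,\ z(h)\geq p\},\qquad \delta(H):=\prod_p\Big(1-\frac{\#H_p}{p}\Big).
\]
In particular $\delta(\{n\})=v(n)$. One may think of $\delta(H)$ as the probability that $H$ survives a sieve with random residue classes, as in the model of Banks, Ford and Tao \cite{BFT}.

\section{Sieve estimate}\label{sec_sieve}

We need the Fundamental Lemma in the following standard form.

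\begin{lem}[Fundamental Lemma]\label{fund}
Let $Z\geq2$ and $u\geq1$. For each $p\leq Z$, let $\Omega_p$ be a set of at most $k$ residue classes modulo $p$. Then for every integer interval $M$,
\[
\#\{m\in M:\ m\bmod p\notin\Omega_p\text{ for all }p\leq Z\}=\big(1+O_k(u^{-u/2})\big)|M|\prod_{p\leq Z}\Big(1-\frac{\#\Omega_p}{p}\Big)+O(Z^{2u}).
\]
\end{lem}

If $\#\Omega_p=p$ for some $p$, the count and the product both vanish. Otherwise this is \cite[Theorem 18.11]{Ko} in sieve dimension $k$, applied to the integers $\prod_{p\leq Z:\,m\bmod p\in\Omega_p}p$ with $m\in M$, counted with multiplicity. Indeed, for $d\mid\prod_{p\leq Z}p$ the number of these divisible by $d$ is $|M|\prod_{p\mid d}(\#\Omega_p/p)+O(d)$, and the remainders with $d\leq Z^u$ add up to $O(Z^{2u})$.

\begin{lem}\label{sieve}
Uniformly for $H\subset\Z$ with $1\leq\#H\leq k$,
\[
\#\{m\in\Z:\ m+H\subseteq\cA\}=(1+o(1))\sum_{m:\ m+H\subseteq I}\delta(m+H)+O(x^{2/3}).
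\]
In particular, $\#\cA\sim S$.
\end{lem}

\begin{proof}
The integers $m$ with $m+H\subseteq I$ form an interval. For each $h\in H$, the function $m\mapsto\lfloor z(m+h)\rfloor$ is monotone with values in $[2,Z]$. The interval therefore splits into at most $kZ$ intervals $M$ on which all these functions are constant. On such an $M$, the sets
\[\Omega_p=\{-h\bmod p:\ h\in H,\ z(m+h)\geq p\}\]
do not depend on $m$, and $\#\Omega_p=\#(m+H)_p$. Moreover, $m+H\subseteq\cA$ if and only if $m\bmod p\notin\Omega_p$ for all $p\leq Z$. Apply Lemma \ref{fund} with $Z^u=x^{1/4}$, so that $u\to\infty$ by \eqref{setup}, and sum over $M$. The additive errors total $O(Zx^{1/2})=O(x^{2/3})$. The last assertion follows from the case $H=\{0\}$ and \eqref{sizes}.
\end{proof}

\section{Equidistribution mod $d$ in Bohr sets}\label{sec_bohr}

\begin{proof}[Proof of Theorem \ref{bohr}]
In this proof $I$ is an arbitrary integer interval. If $|I||J|=0$, the count is at most $1$. Otherwise put $s=\sqrt{|I||J|}$ and $t=\sqrt{|I|/|J|}\geq1$. After lifting $J$ to $\R$, we are counting the points $(n,n\alpha-m)$ with $m\in\Z$ and $n\equiv a\pmod d$ in a box with sides $|I|$ and $|J|$. Divide the first coordinate by $t$ and multiply the second by $t$. The box becomes a square of side $s$, and the points become a translate of the lattice
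\[
\Lambda=\big\{\big(n/t,\ t(n\alpha-m)\big):\ n\in d\Z,\ m\in\Z\big\},
\]
which has covolume $d$. A non-zero vector of $\Lambda$ has length at least $t\geq1$ if $n=0$, and at least $\sqrt{2|n|\,\|n\alpha\|}\gg_\alpha1$ if $n\neq0$. Together with Minkowski's theorem, this shows that the length $\lambda$ of a shortest non-zero vector satisfies $1\ll_\alpha\lambda\leq2\sqrt d$.

Our points lie on lines parallel to that vector. They are spaced $\lambda$ apart on each line, and consecutive lines are at distance $\Delta=d/\lambda\geq1/2$. So $O(1+s)$ lines meet the square, and a line meeting it in a chord of length $\ell$ contributes $\ell/\lambda+O(1)$ points. By convexity, the chord length is a unimodal function of the position of the line. This function is at most $\sqrt2s$ and has integral $s^2$, so comparing sum and integral gives $\sum\ell=s^2/\Delta+O(s)$. The number of points is therefore
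\[
\frac{s^2}{\lambda\Delta}+O\Big(\frac s\lambda+1+s\Big)=\frac{s^2}{d}+O_\alpha(1+s).\qedhere
\]
\end{proof}

Taking $d=1$, we obtain in particular
\begin{equation}\label{crude}
\#\{|n|\leq x:\ n\alpha\in J\}\ll\log x\qquad\text{whenever } |J|\ll\frac{\log x}{x}.
\end{equation}
We also need a version with the weights $v(n)$ of Section \ref{sec_strategy}.

\begin{cor}\label{weighted}
Uniformly for arcs $J$ with $|J|\ll1/S$ and all $d\in\N$, $a\in\Z$,
\[
\sum_{\substack{n\in I,\ n\alpha\in J\\ n\equiv a\ (\mathrm{mod}\ d)}}v(n)=\frac{S|J|}{d}+O(\sqrt\eta).
\]
\end{cor}

\begin{proof}
Since $v$ is monotone, $I_y:=\{n\in I:v(n)>y\}$ is an integer interval, and $\int_0^\eta|I_y|\,\mathrm dy=S$. Apply Theorem \ref{bohr} to $I_y$ and integrate over $0\leq y\leq\eta$. By the Cauchy--Schwarz inequality, the error is $\ll\eta+\sqrt{\eta S|J|}\ll\sqrt\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

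\subsection{Averaging the singular series over Bohr sets}

\begin{lem}[Key Lemma]\label{key}
Uniformly for $H\subseteq I$ with $\#H\leq k$ and arcs $J$ with $|J|\ll1/S$,
\[
\sum_{n\in I\setminus H,\ n\alpha\in J}\delta(H\cup\{n\})=\big(S|J|+o(1)\big)\,\delta(H).
\]
\end{lem}

\begin{proof}
If $\delta(H)=0$, both sides vanish. So assume that $\nu_p:=\#H_p<p$ for all $p$. Let $\cB$ be the range of summation. The elements of $H$ have total weight at most $k\eta$, so Corollary \ref{weighted} gives, for all $d$ and $a$,
\begin{equation}\label{classes}
\sum_{n\in\cB,\ n\equiv a\ (\mathrm{mod}\ d)}v(n)=\frac{S|J|}{d}+O(\sqrt\eta).
\end{equation}
Define
\[
\rho_p(n):=\frac{p}{p-1}\Big(1-\frac{\mathbf 1_{[n\bmod p\,\notin H_p]}}{p-\nu_p}\Big),\qquad G_y(n):=\prod_{p\leq y}\rho_p(n).
\]
Adding $n$ to $H$ multiplies the $p$-th factor of $\delta(H)$ by $(1-1/p)\rho_p(n)$ if $p\leq z(n)$, and leaves it unchanged otherwise. Thus
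\[\delta(H\cup\{n\})=\delta(H)\,v(n)\,G_{z(n)}(n),\]
and we have to show that $\sum_{n\in\cB}v(n)G_{z(n)}(n)=S|J|+o(1)$. Fix $w\geq2$, and let $x$ be so large that $z(n)\geq w$ on $I$. Implied constants below do not depend on $w$.

\medskip
\noindent\textit{Small primes.} The function $\rho_p$ is non-negative, has period $p$, and has mean $1$ over a period. By the Chinese Remainder Theorem, $G_w$ has mean $1$ modulo $W=\prod_{p\leq w}p$. Hence \eqref{classes} with $d=W$ gives
\begin{equation}\label{small}
\sum_{n\in\cB}v(n)G_w(n)=S|J|+O(W\sqrt\eta).
\end{equation}

\noindent\textit{Large primes.} Since $\nu_p\leq\min(k,p-1)$, we have
\[
|\rho_p(n)-1|=\begin{cases}\dfrac1{p-1}\ll\dfrac1p&\text{if }n\bmod p\in H_p,\\[3mm] \dfrac{\nu_p}{(p-1)(p-\nu_p)}\ll\dfrac1{p^2}&\text{otherwise.}\end{cases}
\]
In the first case, $p\mid n-h$ for some $h\in H$. Also $0\leq\rho_p\leq p/(p-1)$ for all $p$, so $0\leq G_{p-1}\ll\log p$ by Mertens' theorem. Telescoping, and using $\sum_{p>w}(\log p)/p^2\ll1/w$, we find for $n\in\cB$ that
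\begin{equation}\label{tele}
|G_{z(n)}(n)-G_w(n)|=\Big|\sum_{w<p\leq z(n)}(\rho_p(n)-1)\,G_{p-1}(n)\Big|\ll\frac1w+\sum_{h\in H}\ \sum_{\substack{p\mid n-h\\ p>w}}\frac{\log p}{p}.
\end{equation}
As $0<|n-h|<x$, we have $\sum_{p\mid n-h}\log p\leq\log x$, so the primes $p>w\log x$ contribute at most $1/w$ to the inner sum. Now multiply by $v(n)$, sum over $n\in\cB$, and apply \eqref{classes} with $d=1$ and $d=p$. Since $S|J|\ll1$, this yields
\begin{equation}\label{large}
\sum_{n\in\cB}v(n)\,|G_{z(n)}(n)-G_w(n)|\ll\frac1w+\sum_{w<p\leq w\log x}\frac{\log p}{p}\Big(\frac1p+\sqrt\eta\Big)\ll\frac1w+\sqrt\eta\,\log(w\log x).
\end{equation}
By \eqref{sizes}, the errors in \eqref{small} and \eqref{large} are $O(1/w)$ once $x$ is large in terms of $w$, uniformly in $H$ and $J$. Since $w$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Summing one variable at a time}

\begin{prop}\label{count}
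If $N=N(x)$ satisfies $N\sim S$, then $\#T(\cA,N)=(\vol(\bm R)+o(1))N$.
\end{prop}

\begin{proof}
The conditions that define $T(I,N)$ inside $I^k$ depend only on the differences $h_j=n_j-n_1$. By \eqref{sizes} and \eqref{crude}, they allow $O((\log x)^{k-1})$ vectors $(h_2,\dots,h_k)$. We apply Lemma \ref{sieve} to $H=\{0,h_2,\dots,h_k\}$ for each of them and add the results:
\[
\#T(\cA,N)=(1+o(1))\sum_{(n_1,\dots,n_k)\in T(I,N)}\delta(\{n_1,\dots,n_k\})+o(N).
\]
Given $n_1,\dots,n_{j-1}$, the variable $n_j$ runs over those $n\in I\setminus\{n_1,\dots,n_{j-1}\}$ for which $n\alpha$ lies in the arc $n_1\alpha-U_j/N$. By Lemma \ref{key},
\[
\sum_{n_j}\delta(\{n_1,\dots,n_j\})=(|U_j|+o(1))\,\delta(\{n_1,\dots,n_{j-1}\})
\]
uniformly in $n_1,\dots,n_{j-1}$, where $|U_j|$ is the length of $U_j$. Using this for $j=k,k-1,\dots,2$ in turn, we see that the sum over $T(I,N)$ equals
\[
(\vol(\bm R)+o(1))\sum_{n_1\in I}v(n_1)=(\vol(\bm R)+o(1))N.\qedhere
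\]
\end{proof}

Take $I=\{1,\dots,x\}$ and the constant function $z=f(x)$, which satisfies \eqref{setup}. Then $\cA$ is the $x$-th row of the array, and its length $N=\#\cA$ satisfies $N\sim S$ by Lemma \ref{sieve}. Proposition \ref{count} thus shows that the triangular array has Poissonian correlations of order $k$.

\subsection{From triangular arrays to sequences}

The set $\mathcal R_f$ is infinite, as it contains all large primes. Given a large $N$, put $x=a_N^{(f)}$ and $E=\mathcal R_f\cap[1,x]$, so that $\#E=N$ and $R_k(\bm R,N)=\#T(E,N)/N$. Let
\[
x_0=\frac{x}{(\log x)^{k+1}},\qquad I=\Z\cap(x_0,x],\qquad z^-(n)=x_0^{\,r(n)},\qquad z^+(n)=x^{r(n)}.
\]
The functions $z^\pm$ are non-increasing. They satisfy \eqref{setup}, because $r\to0$ and
\[\log z^\pm(n)\geq r(x)\log x_0\sim\log f(x),\qquad n\in I.\]
Write $\cA^\pm$ and $S^\pm$ for the corresponding sets and sums. Since $z^-\leq f\leq z^+$ on $I$, we have
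\[
\cA^+\subseteq E\cap I\subseteq\cA^-.
\]
Further, $\log z^-(n)/\log z^+(n)=\log x_0/\log x\to1$, so $S^+\sim S^-$ by Mertens' theorem. As $\#\cA^\pm\sim S^\pm$ and $x_0=o(S^\pm)$, it follows that $N\sim S^\pm$.

Consider a tuple in $T(E,N)$ with an entry $n\leq x_0$. Every other entry $n'$ satisfies $\|(n'-n)\alpha\|\ll1/N$, which by \eqref{sizes} and \eqref{crude} leaves $O(\log x)$ choices for $n'$. There are thus $O(x_0(\log x)^{k-1})=o(N)$ such tuples, and
\[
\#T(\cA^+,N)\leq\#T(E,N)\leq\#T(\cA^-,N)+o(N).
\]
Proposition \ref{count}, applied to both sides, gives $R_k(\bm R,N)\to\vol(\bm R)$.

\subsection{From correlations to gaps}

This last step is standard (see \cite[Appendix A]{KR}) and is the same for the sequence and the array. The points $x_1,\dots,x_N$ are distinct because $\alpha$ is irrational. Fix $s>0$ and let $Y_i$ be the number of points in the arc $(x_i,x_i+s/N]$, so that the gap following $x_i$ exceeds $s/N$ exactly when $Y_i=0$. For every $\ell\geq1$,
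\[
\frac1N\sum_{i\leq N}\binom{Y_i}{\ell}=\frac{R_{\ell+1}([-s,0)^\ell,N)}{\ell!}\to\frac{s^\ell}{\ell!}.
\]
The partial sums of $\sum_{\ell\geq0}(-1)^\ell\binom{Y_i}{\ell}$ are alternately upper and lower bounds for $\mathbf 1_{[Y_i=0]}$. Hence the proportion of $i$ with $Y_i=0$ tends to $\sum_{\ell\geq0}(-s)^\ell/\ell!=e^{-s}$. This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BFT} W.~Banks, K.~Ford and T.~Tao. Large prime gaps and probabilistic models. \textit{Invent. Math.} 233 (2023), 1471--1518.

\bibitem{Bo} B.~Borda. Poissonian pair correlations of random subsequences of $\{n\alpha\}$. arXiv:2612.05438.

\bibitem{Fo} K.~Ford. Simple proof of Gallagher's singular series sum estimate. arXiv:1108.3861.

\bibitem{Ga} P.~X.~Gallagher. On the distribution of primes in short intervals. \textit{Mathematika} 23 (1976), 4--9.

\bibitem{H} M.~Hauke-Treuer. The bad and rough rotation is Poissonian. arXiv:2506.01736.

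\bibitem{Ko} D.~Koukoulopoulos. \textit{The Distribution of Prime Numbers}. Graduate Studies in Mathematics 203, American Mathematical Society, 2019.

\bibitem{KR} P.~Kurlberg and Z.~Rudnick. The distribution of spacings between quadratic residues. \textit{Duke Math. J.} 100 (1999), 211--242.

\bibitem{LRT} C.~Lutsko, N.~Rome and N.~Technau. Poissonian correlations of $\alpha n^d$ mod $1$. arXiv:2605.06974.

\bibitem{Pi} J.~Pintz. On the singular series in the prime $k$-tuple conjecture. arXiv:1004.1084.

\bibitem{RS} Z.~Rudnick and P.~Sarnak. The pair correlation function of fractional parts of polynomials. \textit{Comm. Math. Phys.} 194 (1998), 61--70.

\bibitem{RZ} Z.~Rudnick and A.~Zaharescu. The distribution of spacings between fractional parts of lacunary sequences. \textit{Forum Math.} 14 (2002), 691--712.

\bibitem{TW} N.~Technau and M.~Widmer. On a counting theorem of Skriganov. arXiv:1611.02649.

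\bibitem{Wa} A.~Walker. The primes are not metric Poissonian. \textit{Mathematika} 64 (2018), 230--236.

\bibitem{Wi} M.~Widmer. Weak admissibility, primitivity, o-minimality, and Diophantine approximation. \textit{Mathematika} 64 (2018), 475--496.

\end{thebibliography}

\end{document}
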